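\documentclass[a4paper,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\title[The complexity of the entropy of one-tape Turing machines]{The complexity of computing the entropy of one-tape Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\ins}[1]{\mathsf{#1}}

\begin{document}

\begin{abstract}
Jeandel showed that the speed and the entropy of a one-tape Turing machine
can be approximated to any precision $\epsilon$, with no bound on the running
time. We determine the complexity of this problem. For machines with $q$
states over a fixed alphabet it takes nondeterministic time
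$q^{\Theta(1/\epsilon)}$. It is NP-complete for fixed precision,
NEXP-complete when $1/\epsilon$ is given in unary, and 2-NEXP-complete when it
is given in binary. We also prove that, over $\sigma$ letters, the first $n$
steps give the entropy up to $(1+o(1))\log q\log\sigma/\log n$, and that the
constant in this bound is asymptotically optimal for large $q$.
\end{abstract}

\maketitle

\section*{Introduction}

A Turing machine that may be started in any state and on any tape is a
dynamical system \cite{Kurka}. Two numbers describe its long-term behaviour.
The \emph{speed} is the largest rate at which the head can discover new cells,
and the \emph{entropy} is the exponential growth rate of the number of
different runs.

With two tapes, the entropy cannot be approximated by an algorithm \cite{DB}.
Jeandel \cite{Jeandel} discovered that with one tape both numbers can. His
algorithm improves an upper bound and a lower bound until they are within
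$\epsilon$ of each other, and the proof that this happens does not say when.
It is undecidable whether the entropy is positive \cite{GOT}, so one might
fear that no reasonable bound exists. Some quantitative information is
available for the speed: Guillon and Salo \cite{GS} proved that a machine of
speed zero visits $O(n/\log n)$ cells in $n$ steps. This is a dynamical form
of the classical $n\log n$ gap for one-tape machines
\cite{Hartmanis,Trakh}.

In this paper we make Jeandel's theorem quantitative, with matching upper and
lower bounds. Consider a machine with $q$ states and $\sigma$ letters, and
divide its entropy by $\log\sigma$, so that both numbers lie in $[0,1]$. We
will approximate them within $\epsilon$ in nondeterministic time
\[ \sigma^{O(1)}q^{O(1/\epsilon)}, \]
and we will prove, with no complexity assumption, that the exponent has the
right order. The associated decision problem is NP-complete for \emph{every}
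fixed rational $\epsilon\in(0,1)$. It becomes NEXP-complete when $1/\epsilon$
is part of the input in unary, and 2-NEXP-complete in binary. The lower bounds
already hold with two letters.

We also find the worst-case rate at which the limits defining the two numbers
converge. The error after $n$ steps is at most $(1+o(1))\log q/\log n$ for
every machine, whatever its speed. For every large $q$ there is a machine for
which it is at least $(\log q-O(\log\log q))/\log n$ for all large $n$.

Here is the idea, for the speed. A machine that spends time $k$ on each cell
can carry about $k\log q$ bits along the tape. It can therefore count up to
$q^k$, and once in every $q^k$ cells it can afford a computation of length
$q^k$. If it only goes on when this computation accepts, its speed is hard to
estimate. The difficulty is that the machine must be slow on \emph{all}
configurations when the computation rejects, including those where the counter
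is corrupted or infinite. The upper bound says that nothing worse than this
example can happen.

The closest complexity result that we know of is due to Gajser \cite{Gajser}.
He proved, also with crossing sequences, that checking a fixed linear time
bound for a one-tape machine on finite inputs is coNP-complete, with an
exponent that grows linearly with the slope. In his setting the machine always
starts from a proper initial configuration, so the difficulty above does not
arise.

Section \ref{sec:def} contains the definitions. Section \ref{sec:upper} gives
the algorithm. In Section \ref{sec:lower} we build the hard machines and prove
the two main theorems, on the complexity (Theorem \ref{thm:complexity}) and on
the rate of convergence (Theorem \ref{thm:rate}).

\section{Definitions}\label{sec:def}

We use the model of \cite{Jeandel}. A machine $M$ is a total map
$Q\times\Sigma\to Q\times\Sigma\times\{-1,0,1\}$, given by its table. We write
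$q=|Q|$ and $\sigma=|\Sigma|$, and assume $q,\sigma\ge2$. A
\emph{configuration} is any element of $Q\times\Sigma^{\mathbb Z}$, the tape
being indexed relative to the head. A \emph{run} may start from any
configuration. When we describe a run, we keep the tape fixed and let the head
move. Logarithms are in base $2$, and implied constants are absolute unless we
say otherwise.

\subsection*{The speed and the entropy}

Let $s_n$ be the largest number of different cells read in a run of $n$ steps.
The \emph{trace} of a run is the sequence of pairs (state, letter read), and
$T_n$ is the set of traces of runs of $n$ steps. Both $s_n$ and $\log|T_n|$
are subadditive.

\begin{definition}
The speed, the entropy and the normalized entropy of $M$ are
\[
S(M)=\lim_n\frac{s_n}{n},\qquad H(M)=\lim_n\frac{\log|T_n|}{n},\qquad
h(M)=\frac{H(M)}{\log\sigma}.
\]
\end{definition}

Both limits are infima, and $H(M)$ is the topological entropy of $M$ acting on
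configurations \cite{Oprocha}. Knowing a trace is the same as knowing the
initial state and the initial contents of the cells read, in the order of
their discovery. Hence $|T_n|\le q\sigma^{s_n}$ and
\[ 0\le h(M)\le S(M)\le 1. \]
The \emph{mirror} of $M$, in which left and right are exchanged, has the same
speed and entropy.

\subsection*{Approximation}

Let $f$ be $S$ or $h$. A nondeterministic algorithm \emph{approximates $f(M)$
within $\epsilon$} if every branch outputs a rational number at most $f(M)$,
and some branch outputs at least $f(M)-\epsilon$. Taking the maximum over all
branches gives an approximation in the usual sense. To get $H(M)$ within
$\epsilon$, approximate $h(M)$ within $\epsilon/\lceil\log\sigma\rceil$.

\begin{definition}
The \emph{gap problem} for $f$ has as input a machine $M$ and rationals
$\theta\ge0$ and $0<\epsilon\le1$. It is promised that $f(M)\le\theta$ or
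$f(M)\ge\theta+\epsilon$, and the input must be accepted exactly in the second
case.
\end{definition}

Hardness refers to polynomial-time many-one reductions. NEXP and 2-NEXP are
nondeterministic exponential and doubly exponential time.

\section{An algorithm for the speed and the entropy}\label{sec:upper}

Jeandel's lower bounds come from infinite paths in a graph of crossing
sequences, starting at a sequence of length one. The time needed to reach the
useful part of this graph is hard to control. We will see that there is no
need to reach it: \emph{every} cycle gives a lower bound (Proposition
\ref{prop:loop}). Conversely, any run consists of a few cycles and a small
remainder (Proposition \ref{prop:sandwich}). The algorithm (Theorem
\ref{thm:algo}) then only has to guess some cycles.

\subsection{Crossing sequences}

The \emph{crossing sequence} of a run at the boundary between two cells is the
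list of the states in which the head crosses this boundary \cite{Hennie}. We
need to describe what happens between two boundaries.

Let $u\in\Sigma^+$ be written on consecutive cells. Attach a word $v\in Q^+$
to its left end and a word $w\in Q^+$ to its right end, and consider the
following process. Consume the first letter of $v$, and start $M$ in this
state on the first cell of $u$. Whenever the head leaves $u$, its state must
be the next letter of the word attached to that end, and this letter is
consumed. If that word has a further letter, consume it too, and put the head
back, in this state, on the cell it has just left. Otherwise the process ends.

\begin{definition}
The triple $(v,u,w)$ is a \emph{passage} if this process ends, without
mismatch, with $v$ and $w$ entirely consumed. Its \emph{length} is $|u|$, and
its \emph{duration} is the number of steps made by $M$. A \emph{loop at $v$}
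is a passage $(v,u,v)$. We write $a_\tau(v)$ for the number of loops at $v$ of
duration $\tau$.
\end{definition}

A passage consists of $(|v|+|w|)/2$ \emph{pieces}, each going from an entry to
the next exit, and each piece is a run of $M$. As $w$ is nonempty, every cell
of $u$ is read. The lengths of $v$ and $w$ are both odd if the process ends on
the right, and both even if it ends on the left.

\begin{fact}\label{fact:paste}
For nonempty $u,u'$, the triple $(v,uu',w)$ is a passage with crossing
sequence $x$ between $u$ and $u'$ if and only if $(v,u,x)$ and $(x,u',w)$ are
passages. In this case each cell sees the same steps in both descriptions, so
the durations add.
\end{fact}

This is Hennie's cut-and-paste argument. In one direction, restrict the
process to each side. In the other, run the two processes alternately,
switching at each letter of $x$.

\subsection{Every loop is a lower bound}

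\begin{proposition}\label{prop:loop}
Every loop $(v,u,v)$ of duration $\tau$ satisfies $|u|\le S(M)\tau$. Moreover
$a_\tau(v)\le2^{H(M)\tau}$ for all $v$ and $\tau$.
\end{proposition}

\begin{proof}
Fix $\eta>0$, and choose $C$ such that $s_t\le(S(M)+\eta)t+C$ and
$\log|T_t|\le(H(M)+\eta)t+C$ for all $t$. By Fact \ref{fact:paste}, $j$ loops
at $v$ of duration $\tau$ can be pasted into a loop of duration $j\tau$. This
loop has only $r=|v|$ pieces, however large $j$ is.

The pieces of $(v,u^j,v)$ read all its cells, so
$j|u|\le(S(M)+\eta)j\tau+rC$. Let $j\to\infty$, then $\eta\to0$.

For the entropy, note that different $j$-tuples give different loops. Indeed,
a loop determines the positive time spent on each of its cells, hence the
places where it must be cut. Next, a loop is determined by the traces of its
pieces. The first piece starts on the first cell, and each other piece starts
where the previous one made its last step, so the traces tell us which cell is
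read at each step and what it contains. There are at most $(j\tau)^r$ choices
for the durations of the pieces. Therefore
\[ a_\tau(v)^j\le(j\tau)^r\,2^{(H(M)+\eta)j\tau+rC}, \]
and we conclude in the same way.
\end{proof}

\subsection{Short loops are enough}

Fix $k\ge1$. A nonempty word over $Q$ is \emph{short} if its length is at most
$k$, and \emph{long} otherwise. There are at most $D=2q^k$ short words.
Consider all loops $(v,u,v)$, of $M$ or of its mirror, with $v$ short and
duration $\tau\le n$. Let $S_{k,n}$ be the maximum of $|u|/\tau$ over these
loops, and $h_{k,n}$ the maximum of $\log a_\tau(v)/(\tau\log\sigma)$, where
$a_\tau(v)$ is computed separately for the two machines. Both are $0$ if there
is no such loop.

\begin{proposition}\label{prop:sandwich}
There is an absolute constant $C_0$ such that, for $n\ge D$ and
$\Delta=1/k+C_0D\log n/n$,
\[
S_{k,n}\le S(M)\le\frac{s_n}n\le S_{k,n}+\Delta,\qquad
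h_{k,n}\le h(M)\le\frac{\log|T_n|}{n\log\sigma}\le h_{k,n}+\Delta .
\]
\end{proposition}

\begin{proof}
Only the last inequality of each chain remains to be proved. Take a run of $n$
steps, and let $I$ be the interval of the positions of the head at times
$0,\dots,n$. Remove from $I$ its two extreme cells, the initial position and
the final position. At most three intervals remain. The head starts and ends
outside each of them and crosses both of its ends. So the initial content of
such an interval, with the crossing sequences at its ends, is a passage. It is
a passage of $M$ if the interval is to the right of the initial position, and
of the mirror otherwise. The sum of the durations is at most $n$.

Scan each passage from its first boundary to its last. At a boundary with a
long crossing sequence, step over one cell. At a boundary with a short
sequence $v$, jump to the last boundary of the passage that carries $v$, then
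step over one cell if any is left. A nontrivial jump covers a loop at $v$, and
$v$ is never met again in this passage. At most $n/k$ boundaries are long,
since a step crosses at most one boundary. We have thus divided $I$ into at
most $3D$ loops at short words, of total duration at most $n$, and at most
\[ \mu=n/k+3D+4 \]
other cells. It follows that $s_n\le nS_{k,n}+\mu$.

The trace is determined by the initial state, the interval $I$ and its initial
content. There are at most $q(n+1)^2$ choices for the state and the interval,
and at most $((n+1)^2D)^{3D}$ choices for the list of the starting cells, end
words and durations of the loops. Given these, there are at most
$\sigma^{nh_{k,n}}$ choices for the loops, and then at most $\sigma^\mu$ for
the other cells. Hence
\[
\log|T_n|\le(nh_{k,n}+\mu)\log\sigma+(3D+1)\log\bigl((n+1)^2D\bigr),
\]
which gives the result as $D\le n$ and $\log\sigma\ge1$.
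\end{proof}

In particular, $S(M)$ is the supremum of $|u|/\tau$ over all loops of $M$ and
its mirror. This gives a criterion that we will use in Section
\ref{sec:lower}. Call a run \emph{thin} if it is infinite and, for some $K$,
reads no cell more than $K$ times.

\begin{corollary}\label{cor:thin}
If $S(M)>0$, then $M$ has a thin run.
\end{corollary}

\begin{proof}
Up to taking the mirror, there is a loop $(v,u,v)$, of duration $\tau$ say.
Some piece of $(v,u^j,v)$ has at least $j\tau/|v|$ steps, and it reads each
cell at most $\tau$ times. Let $j\to\infty$ and use the compactness of the set
of configurations.
\end{proof}

\subsection{The algorithm}

For the entropy there are too many loops to guess them all. We use a finite
version of an idea of \cite{Jeandel}: the parts of a loop where the crossing
sequences are long contain few cells, and can be replaced by standard ones.

\begin{theorem}\label{thm:algo}
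For $0<\epsilon\le1$, both $S(M)$ and $h(M)$ can be approximated within
$\epsilon$ in nondeterministic time $\sigma^{O(1)}q^{O(1/\epsilon)}$.
\end{theorem}

\begin{proof}
Let $k=\lceil5/\epsilon\rceil$ and $n=(2\lceil C_0\rceil kD)^2=q^{O(k)}$. As
$\log n\le2\sqrt n$, we have $\Delta\le2/k$. The algorithm first chooses
between $M$ and its mirror. It outputs $0$ whenever a check fails.

For the speed, guess a loop at a short word with duration $\tau\le n$, check
it by simulation, and output $|u|/\tau$. Proposition \ref{prop:sandwich} shows
that this is correct.

For the entropy, call a passage \emph{primitive} if its two end words are
short and all its inner crossing sequences are long. A passage between short
words has a unique factorization into primitive ones. Guess a short word $v$,
an integer $1\le\tau\le n$, and a set $E$ of at most $D^2(\sigma+n^2)$
primitive passages of duration at most $n$, and check them by simulation. Let
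$N_E$ be the number of loops at $v$ of duration $\tau$ whose factors all
belong to $E$. It is the number of closed paths at $v$ of weight $\tau$ in a
weighted graph with edge set $E$, so dynamic programming computes it in time
polynomial in $n$ and $\sigma$. Check that $N_E\ge1$, and output the largest
$j/k$ such that $\sigma^{j\tau}\le N_E^k$. Since $N_E\le a_\tau(v)$, the output
is at most $h(M)$.

We now exhibit a good branch. If there is no loop to consider, then
$h(M)\le2/k$ and we are done. Otherwise choose the machine, $v$ and $\tau$
that attain $h_{k,n}$. Among the primitive passages of duration at most $n$,
put in $E$ all those of length $1$. Add one representative for each
combination of end words, duration and length $\ell\ge2$ that occurs. This
respects the bound on $|E|$.

In a loop at $v$ of duration $\tau$, replace each factor of length at least
$2$ by its representative. The result is counted by $N_E$, and the original
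loop can be recovered from it and from the letters that were replaced. A
primitive passage of length $\ell\ge2$ has duration at least
$(\ell-1)k\ge\ell k/2$, so at most $2\tau/k$ letters were replaced. Thus
$N_E\ge a_\tau(v)\sigma^{-2\tau/k}$, and the output is at least
$h_{k,n}-3/k\ge h(M)-5/k$.
\end{proof}

For the speed we can even compare exactly. The counting in the next proof
follows Jeandel's proof that the speed is rational.

\begin{proposition}\label{prop:exact}
If $S=S(M)>0$, then $S=|u|/\tau$ for a loop of $M$ or its mirror of duration
$\tau\le8q^{4/S}/S$. Hence, for each rational $\alpha>0$, deciding whether
$S(M)\ge\alpha$ is in NP.
\end{proposition}

\begin{proof}
Let $w_0,\dots,w_\ell=w_0$ be the crossing sequences of a loop. If $w_i=w_j$
with $i<j<\ell$, Fact \ref{fact:paste} splits it into two shorter loops, and
one of them has at least the same ratio of length to duration. So $S$ is the
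supremum of $\ell/\tau$ over the loops where $w_0,\dots,w_{\ell-1}$ are
distinct and $\ell/\tau\ge S/2$. Since $|w_0|$ is the number of exits, such a
loop satisfies $\sum_{i<\ell}|w_i|\le\tau\le2\ell/S$. At least half of the
$w_i$ then have length at most $4/S$. This gives $\ell\le4q^{4/S}$ and the
bound on $\tau$. There are finitely many such loops, so the supremum is
attained. To check that $S(M)\ge\alpha$, guess a loop of ratio at least
$\alpha$ and duration at most $8q^{4/\alpha}/\alpha$.
\end{proof}

\section{Optimality of the bounds}\label{sec:lower}

A \emph{verifier} $V$ is a machine over $\{0,1\}$ with an initial state and an
accepting state. Let $\acc(V)$ be the least number of steps in which $V$ can
go from the first to the second, over all initial tapes, and $\acc(V)=\infty$
if it cannot. We will turn $V$ into a machine whose speed is zero if
$\acc(V)=\infty$, and whose entropy is at least of order $1/\log\acc(V)$
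otherwise.

We first show that a machine can be given counters at a small cost, without
creating thin runs (Propositions \ref{prop:brake} and \ref{prop:counters}).
With these we write a recursive program that transports a much larger counter
along the tape (Propositions \ref{prop:swap} and \ref{prop:sound}). Finally we
encode the result as an ordinary machine (Propositions \ref{prop:machine} and
\ref{prop:yes}).

It will help to keep the transported data apart from the control. Fix an
integer $R\ge2$. In a \emph{cargo machine}, each cell holds a letter and two
numbers $X,Y\in\mathbb Z/R\mathbb Z$. A transition depends on the state, on
the letter, and on whether $X=0$ and whether $X=Y$ in the current cell. It
either halts, which ends the run, or changes the state and the letter and
moves as usual. Before moving it may perform one of three operations:
$X:=X+1$, or $X:=Y$, or an \emph{exchange} of $X$ with the $X$ of the next
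cell to the right. The table of a cargo machine does not depend on $R$.

\subsection{Slowing down the sweeps}

A \emph{sweep} is a maximal sequence of consecutive steps that move in the
same direction. A machine that searches for a marker has speed $1$, because
the marker may be missing. Hooper \cite{Hooper} removed such infinite searches
by interrupting them with recursive calls. We will instead let an aperiodic
machine drive the head, in the spirit of the embeddings of \cite{COT}. We need
the following known result, whose first part is from \cite{BCN} and whose
second part is from \cite{Jeandel} (see also \cite{GS}).

\begin{theorem}[\cite{BCN,Jeandel}]\label{thm:B}
There is a one-tape machine $B$ with no periodic configuration. Every such
machine has speed zero.
\end{theorem}

Fix such a $B$. It cannot spend more than $2\ell|Q_B||\Sigma_B|^{2\ell}$
consecutive steps in an interval of $2\ell$ cells, as a configuration would
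repeat. Fix an integer $C_B\ge2$ such that this is at most $C_B^\ell$ for all
$\ell\ge1$.

\begin{proposition}\label{prop:brake}
Let $F$ be a cargo machine that moves at every step. One can build a cargo
machine $F'$, with $O(1)$ times as many states and letters, such that:
\begin{enumerate}
\item[(i)] $F'$ can simulate every run of $F$, on the same cells and with the
same operations, and a sweep of $\ell$ steps takes at most $C_B^\ell$ steps;
\item[(ii)] if $F'$ has a thin run, then $F$ has an infinite run whose sweeps
have bounded length.
\end{enumerate}
\end{proposition}

\begin{proof}
Add to each cell two flags, \emph{wall} and \emph{front}, and two letters of
$B$, on layers numbered $1$ and $-1$. A state of $F'$ holds a state of $F$, a
state of $B$, a direction $e=\pm1$, a layer $\rho=\pm1$, a bit \emph{new}, and
the last move of $F'$. One step of $F'$ does the following on the current
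cell.
\begin{enumerate}
\item If the last move was $e$, lower the wall flag.
\item If \emph{new} is set, clear it, raise the front flag, and perform the
transition of $F$ except for its move $e'$. If $e'\ne e$, set $e:=e'$ and
raise the wall flag. If $F$ halts, so does $F'$.
\item Perform the transition of $B$ on layer $\rho$, except for its move $d$.
If $d\rho=-e$ and the wall flag is up, set $\rho:=-\rho$ and stay in place.
Otherwise move by $d\rho$. If this move is $e$ and the front flag is up, lower
the flag and set \emph{new} before leaving.
\end{enumerate}
Rule (3) runs $B$ on a tape folded at the wall. Precisely, if the wall is at
$x_0$, give layer $\rho$ of cell $x_0+ie$, for $i\ge0$, the position
$\rho e(i+\frac12)$. This position changes by $d$ at each step.

Suppose that $e$ has just changed at cell $x_0$, and consider the time until
it changes again. Let $x$ be the last cell where (2) was applied. By
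induction, among the cells from $x_0$ to $x$, only $x_0$ has its wall flag up
and only $x$ has its front flag up. The head stays in this interval until it
moves from $x$ to $x+e$, and the next transition of $F$ is performed there. So
$F'$ simulates one sweep of $F$. As long as at most $\ell$ transitions of this
sweep have been performed, $B$ is confined to $2\ell$ cells, which lasts at
most $C_B^\ell$ steps. To start a simulation, set \emph{new} and take $e$
opposite to the first move of $F$. This proves (i).

Now take a thin run of $F'$, with bound $K$. During any period in which $e$ is
constant, rule (3) produces a run of $B$. We have seen this after a change of
$e$. It also holds in the initial period, where the flags are arbitrary.
Indeed, a wall flag is lowered when its cell is entered in direction $e$. So
the only one that can act is the first raised flag found from the initial cell
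in direction $-e$, and the head never gets past it. If there is none, $B$ runs
on a single layer.

This run of $B$ reads each cell at most $K$ times, so it reads at least $t/K$
cells in $t$ steps. As $S(B)=0$, its length is bounded in terms of $K$. Hence
$e$ changes at bounded intervals. From the first change on, $F'$ simulates an
infinite run of $F$ with bounded sweeps.
\end{proof}

\subsection{Counters are cheap}

A \emph{counter machine} will be a cargo machine that also has four counters
with values in $\mathbb N$. At each step it may test them for zero and change
each of them by at most one. The \emph{cost} of a step is $\sqrt{\nu+1}$, where
$\nu$ is the value of the largest counter. We use the classical technique of
dragging the counters along with the head (see for instance
\cite{Pighizzini}), in a base large enough to absorb the slowdown above.

\begin{proposition}\label{prop:counters}
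Let $A$ be a counter machine over a fixed alphabet. One can build a cargo
machine $A'$ over a fixed alphabet, with $O(1)$ times as many states, such
that:
\begin{enumerate}
\item[(i)] $A'$ can simulate every run of $A$, on the same cells and with the
same operations, and a step of cost $\gamma$ takes $O(\gamma)$ steps;
\item[(ii)] if $A'$ has a thin run, then $A$ has an infinite run with bounded
counters.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\beta=C_B^2$. We describe a machine $F$ and take $A'=F'$. Add to each
cell a column of four digits in base $\beta$ and two marks, \emph{home} and
\emph{end}. Between two simulated steps, the head of $F$ is at the position
$x$ of the head of $A$. The \emph{register} extends from $x+1$ to the first
end mark to the right of $x$. It holds the counters, least significant digit
first. To simulate a step, $F$ does the following.
\begin{itemize}
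\item It marks $x$ as home and goes to the end of the register, erasing the
other home marks and noting which counters are zero.
\item It returns home and performs the transition of $A$ on this cell,
remembering the move and the changes to the counters.
\item It appends a zero column to the register, updates the counters, and
removes the leading zero columns, keeping at least one column.
\item It shifts the register and the two marks by the move of $A$, and returns
to the new home from the right.
\end{itemize}
The digits and marks of a cell are overwritten when it joins the register. All
this takes a bounded number of sweeps. The state records which of them is in
progress, so their number is bounded whatever the tape contains.

Each simulated step begins with a right move and ends with a left move, so
sweeps of different steps do not merge. If we start without superfluous zeros,
the sweeps have length at most $\log_\beta(\nu+1)+O(1)$. By Proposition
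\ref{prop:brake}, each of them takes $O(\sqrt{\nu+1})$ steps of $F'$. This
proves (i).

If $F'$ has a thin run, then $F$ has an infinite run with bounded sweeps. At
some time this run begins the simulation of a new step. The first sweep is
finite, so there is an end mark to the right, and the configuration encodes a
configuration of $A$. From then on the simulation is faithful. The register is
crossed in one sweep at every step, so the counters are bounded.
\end{proof}

\subsection{The program}

We want to move a number of $m$ digits by $m$ cells at cost $O(m^2)$. Moving
the digits one at a time would cost $m^{5/2}$, because of the counter that
measures the distance. We use recursion so that most of the work is done while
the counters are small. It rests on the following way of swapping two adjacent
blocks by four swaps of half the size:
\[
12\,34\ \to\ 13\,24\ \to\ 31\,24\ \to\ 31\,42\ \to\ 34\,12 .
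\]
In units of half a block, the four swaps start at offsets
$(o_1,o_2,o_3,o_4)=(1,0,2,1)$.

Given a verifier $V$, we define a counter machine $A_V$. Its letters consist
of a \emph{stack symbol} in $\{0,\dots,4\}$ and a \emph{witness bit}. One
counter is called $m$, and the three others are auxiliary. We write $x$ for
the position of the head between two instructions. We write $X[x,x+m)$ for the
number whose digits in base $R$, least significant first, are the values of
$X$ in cells $x,\dots,x+m-1$, and similarly for $Y$. Every instruction begins
by halting unless $m$ is even and positive. Assignments are performed in the
order given.

\begin{description}
\item[$\ins{Start}$] Set $X:=Y$ on $[x+m,x+2m)$. Go to $\ins{Call}_0$.
\item[$\ins{Call}_i$, $0\le i\le4$] Write the stack symbol $i$ at $x+m/2$. If
$m=2$, perform exchanges at $x+1$, $x$, $x+2$, $x+1$ and go to $\ins{Return}$.
Otherwise set $m:=m/2$, $x:=x+m$ and go to $\ins{Call}_1$.
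\item[$\ins{Return}$] Read the stack symbol $i$ at $x+m/2$. If $1\le i\le3$,
set $x:=x+(o_{i+1}-o_i)m$ and go to $\ins{Call}_{i+1}$. If $i=4$, set
$x:=x-m$, $m:=2m$ and go to $\ins{Return}$. If $i=0$, go to $\ins{Count}$.
\item[$\ins{Count}$] Add $1$ to $X[x+m,x+2m)$ modulo $R^m$. If this overflows,
add $1$ to $X[x,x+m)$ modulo $R^m$. Halt unless $X=Y$ on $[x,x+m)$. Set
$x:=x+m$. Go to $\ins{Test}$ if there were two overflows, and to $\ins{Start}$
otherwise.
\item[$\ins{Test}$] Run $V$ on the witness bits, from its initial state and
from cell $x$, counting its steps, its left moves and its right moves. If it
accepts, return to $x$ and go to $\ins{Start}$.
\end{description}

Each instruction is implemented as a fixed sequence of loops, the last of
which empty the auxiliary counters. The loop that runs $V$ increases a counter
at every iteration. Every other loop decreases some counter until it is zero.
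So, in an infinite run with bounded counters, every instruction ends, even one
that was entered in the middle. The machine has $O(|Q_V|)$ states. Started with
empty auxiliary counters, an instruction other than $\ins{Test}$ makes $O(m)$
steps with counters $O(m)$, so it costs $O(m^{3/2})$.

\begin{proposition}\label{prop:swap}
Start $\ins{Call}_i$ with values $(x,m)$, empty auxiliary counters and any
tape. If $m\notin\{2,4,8,\dots\}$, the machine halts. Otherwise it reaches
$\ins{Return}$ with the same $(x,m)$ and with the stack symbol $i$ at $x+m/2$.
At this point $X[x,x+m)$ and $X[x+m,x+2m)$ have been swapped, using $m^2$
exchanges and at cost $O(m^2)$.
\end{proposition}

\begin{proof}
In the first case $m$ is zero, or it is halved until it is odd, and the
machine halts. In the second we use induction on $m$, and also prove that no
stack symbol is written at a position congruent to $x$ modulo $m$. This is
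clear for $m=2$.

For larger $m$, the induction hypothesis shows that the machine performs
$\ins{Call}_1,\dots,\ins{Call}_4$ with size $m/2$ at the positions
$x+o_jm/2$, and then restores $(x,m)$. These calls swap the two blocks. They
write no stack symbol at a position congruent to $x$ modulo $m/2$. This proves
the additional claim and shows that the symbol $i$ survives. The number of
exchanges is $4(m/2)^2$. The cost satisfies $W(m)\le4W(m/2)+O(m^{3/2})$, hence
$W(m)=O(m^2)$.
\end{proof}

A \emph{round} goes from $\ins{Start}$ to the end of the next $\ins{Count}$.
Suppose $m\in\{2,4,8,\dots\}$. At the beginning of a round, let $a=X[x,x+m)$,
$y=Y[x,x+m)$ and $y'=Y[x+m,x+2m)$, and define the \emph{index}
\[ z=a+R^m(R^m-1-y)\in\{0,\dots,R^{2m}-1\}. \]
After the swap, the left block holds $y'$ and the right block holds $a$. Let
$\kappa=1$ if $a=R^m-1$ and $\kappa=0$ otherwise. Reading $\ins{Count}$ gives
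the following.

\begin{fact}\label{fact:round}
The round is completed if and only if $y'\equiv y-\kappa\pmod{R^m}$. In this
case it advances by $m$ cells, makes $m^2$ exchanges, costs $O(m^2)$, and
increases the index by $1$ modulo $R^{2m}$. It is followed by $\ins{Test}$
exactly when $z=R^{2m}-1$.
\end{fact}

Half of the index travels to the right with the head. The other half is
written on the tape in advance, and travels to the left to be checked. Using
both directions in this way is what will give the optimal constant in Theorem
\ref{thm:rate}.

\begin{proposition}\label{prop:sound}
If $A_V$ has an infinite run with bounded counters, then $\acc(V)<\infty$.
\end{proposition}

\begin{proof}
Every instruction of this run ends. Discard the first one, which may be
incomplete. It is enough to show that $\ins{Test}$ is begun at some time, as
it can only end if $V$ accepts. Suppose it is not.

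By Proposition \ref{prop:swap}, the run reaches $\ins{Return}$. If it reads
$i\in\{1,2,3\}$ there, it later reaches $\ins{Return}$ with the same $m$ and
reads $i+1$. If it reads $4$, it reaches $\ins{Return}$ with $m$ doubled. As
$m$ is positive and bounded, it eventually reads $0$ and goes to
$\ins{Count}$, then to $\ins{Start}$. From there on the run is a sequence of
rounds with the same $m$. By Fact \ref{fact:round}, one of them is followed by
$\ins{Test}$, a contradiction.
\end{proof}

For $m\in\{2,4,8,\dots\}$, the \emph{standard run} of size $m$ begins with
$\ins{Start}$ at $x=0$, with empty auxiliary counters and $X=0$ everywhere.
The values $Y$ have period $P=mR^{2m}$, and
\[ Y[jm,(j+1)m)=R^m-1-\lfloor j/R^m\rfloor\qquad(0\le j<R^{2m}). \]
By Fact \ref{fact:round}, this run makes $R^{2m}$ rounds and begins
$\ins{Test}$ at position $P$, with index $0$. If $\acc(V)\le t$ and $P>2t$, we
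copy the relevant $2t+1$ bits of a tape accepted within $t$ steps around every
multiple of $P$. The run then repeats forever, and each $\ins{Test}$ costs
$O((m+t)^{3/2})$.

\subsection{Back to ordinary machines}

Let $b\ge2$ and $1\le\omega\le2b$ be integers, and let $R=2^{b\omega}$. The
machine that we now build keeps $b$ bits of cargo in its state.

\begin{proposition}\label{prop:machine}
Given $V$, $b$, $\omega$ and $\sigma\ge2$, one can build a machine
$M=M(V,b,\omega)$ with $\sigma$ letters and at most $|Q_V|2^bb^{O(1)}$ states,
in time polynomial in $|Q_V|$, $2^b$ and $\sigma$, with the following
properties.
\begin{enumerate}
\item[(i)] If $\acc(V)=\infty$, then $S(M)=h(M)=0$.
\item[(ii)] $M$ simulates the standard runs, using a block of $L=O(b^3)$ cells
for each cell of $A_V$. A round takes at most $(2\omega+O(1))m^2L$ steps, and
a $\ins{Test}$ of cost $\gamma$ takes $O(\gamma L)$ steps.
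\item[(iii)] If such a simulation crosses $j$ blocks in its first $n$ steps,
then $s_n\ge jL$ and $\log|T_n|\ge(1-1/b)jL\log\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A'$ be obtained from $A_V$ by Proposition \ref{prop:counters}. Encode its
letters with $g=O(1)$ bits, so that every word of $g$ bits stands for some
letter. The machine $M$ reads one of its own letters as the bit $0$ and all
the others as the bit $1$. Let $L=b(g+2b\omega)$. The first $L/b$ cells of a
block hold the letter, followed by the bits of $X$ and $Y$, interleaved. The
other cells are \emph{free}: $M$ ignores their contents and leaves them
unchanged.

A step of $A'$ is simulated by a routine that goes from the first cell of the
current block to the first cell of the new one. Reading and writing the
letter, the two tests, the operations $X:=X+1$ and $X:=Y$, and the move take
$O(L)$ steps in all. An exchange is done in $\omega$ round trips. In each of
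them $M$ loads $b$ bits of $X$ into its state, goes to the same place in the
next block, exchanges the stored bits one by one with those found there, comes
back, and writes. A trip takes $2L+O(b)$ steps, so an exchange takes
$2\omega L+O(L)$.

The routine keeps its position and its number of steps in the state. This
gives the bound on the number of states, and makes the routine end within
bounded time from any configuration. When $A'$ halts, $M$ enters a sink state
in which the head no longer moves. Any transition left unspecified also leads
to the sink.

Property (ii) now follows from Proposition \ref{prop:counters} and Fact
\ref{fact:round}. For (iii), the $j$ blocks contain $(1-1/b)jL$ free cells.
All of them are read, and each way of filling them gives a different trace.

For (i), suppose $S(M)>0$. By Corollary \ref{cor:thin}, $M$ has a thin run.
This run avoids the sink, so it begins a routine at some time. Cut the tape
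into blocks from the position of the head at this time. Any tape then encodes
a configuration of $A'$, and $M$ simulates an infinite run of $A'$ from it.
That run is thin, since each simulated step reads the first cell of its block.
Propositions \ref{prop:counters} and \ref{prop:sound} give $\acc(V)<\infty$.
\end{proof}

\begin{proposition}\label{prop:yes}
There is an absolute constant $c>0$ such that, if $\acc(V)\le t$ and $t\ge2$,
the machine $M=M(V,b,1)$ satisfies
\[ S(M)\ge h(M)\ge\frac{c}{1+(\log t)/b}. \]
\end{proposition}

\begin{proof}
Let $m$ be the least power of two with $m\ge2$ and $mb\ge\log t$. Then
$m\le2+2(\log t)/b$ and $R^{2m}\ge t^2$. In particular $P>2t$, and a
$\ins{Test}$ costs $O(m^2R^{2m})$. Each period of the standard run of size $m$
therefore takes $O(m^2R^{2m}L)$ steps of $M$, and it crosses $mR^{2m}$ blocks.
By Proposition \ref{prop:machine}(iii), $h(M)=\Omega(1/m)$.
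\end{proof}

The machine does not depend on $t$. It is the initial configuration that
chooses the size of the counter.

\subsection{The main theorems}

\begin{theorem}\label{thm:complexity}
For both the speed and the normalized entropy, the gap problem is
\begin{enumerate}
\item[(a)] NP-complete for every fixed rational $\epsilon\in(0,1)$;
\item[(b)] NEXP-complete when $\epsilon=1/k$ and $k$ is given in unary;
\item[(c)] 2-NEXP-complete when $\epsilon=1/k$ and $k$ is given in binary.
\end{enumerate}
Moreover, the exponent in Theorem \ref{thm:algo} has the optimal order:
\begin{enumerate}
\item[(d)] there is $c_0>0$ such that, for every small enough fixed
$\epsilon$, no nondeterministic algorithm solves the gap problem in time
$O(q^{c_0/\epsilon})$.
\end{enumerate}
All the lower bounds hold with $\theta=0$, over any fixed alphabet with at
least two letters.
\end{theorem}

\begin{proof}
For membership, run the algorithm of Theorem \ref{thm:algo} with precision
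$\epsilon/2$, and accept if the output exceeds $\theta$.

For the lower bounds, fix the alphabet. Let $U$ be a nondeterministic
multitape machine with running time $O(\phi(n))$, where $\phi(n)\ge n$. To an
input $\xi$ of length $n$ we associate a verifier $V_\xi$. It writes $\xi$ and
carries out the usual quadratic one-tape simulation of $U$, with its tracks
encoded in binary. It initializes each cell when it first uses it, except for
one track, whose initial content supplies the nondeterministic choices. With
constants depending on $U$, it has $O(n)$ states, and
$\acc(V_\xi)=O(\phi(n)^2)$ if $U$ accepts $\xi$. Otherwise
$\acc(V_\xi)=\infty$. Finitely many inputs can be treated separately, so we
may replace these two bounds by $n^2$ and $t=\phi(n)^3$.

Let $M_\xi=M(V_\xi,\lceil\log n\rceil,1)$. By Propositions \ref{prop:machine}
and \ref{prop:yes}, there are rational constants $c_1,c_2>0$, independent of
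$U$, such that $M_\xi$ has at most $n^{c_1}$ states, is built in time
$O(n^{c_1})$, and satisfies
\[
\begin{cases}
S(M_\xi)\ge h(M_\xi)\ge c_2\log n/\log\phi(n)&\text{if $U$ accepts $\xi$,}\\
S(M_\xi)=h(M_\xi)=0&\text{otherwise.}
\end{cases}
\]
For (b), take $\phi(n)=2^{n^a}$ and $k=\lceil n^a/c_2\rceil$. For (c), take
$\phi(n)=2^{2^{n^a}}$ and $k=\lceil2^{n^a}/c_2\rceil$. In both cases $k$ can be
written in the required notation in polynomial time.

For (d), let $a=\lfloor c_2/\epsilon\rfloor$, which is at least $2$ for small
$\epsilon$. By the nondeterministic time hierarchy theorem \cite{Cook}, some
language is accepted in nondeterministic time $O(n^a)$ but not $O(n^{a-1})$.
With $\phi(n)=n^a$, the reduction has gap $c_2/a\ge\epsilon$. Let
$c_0=c_2/(2c_1)$. An algorithm as in (d) would accept this language in time
$O(n^{c_1}+n^{c_2/(2\epsilon)})$, which is $O(n^{a-1})$ for small $\epsilon$.

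For (a) the gap must be close to $1$, and we use a simpler machine. Take
$\phi$ polynomial, and let $J>3t+1$. The machine runs $V_\xi$ for at most $t$
steps, which it counts in its state. If $V_\xi$ accepts, the machine moves $J$
cells to the right, again counting in its state, and restarts $V_\xi$.
Otherwise it enters a sink.

If $U$ rejects $\xi$, every run enters the sink after at most one restart, so
the speed and the entropy are zero. If $U$ accepts $\xi$, take an accepting
run of $V_\xi$ of at most $t$ steps, with displacement $d$. Copy the $2t+1$
cells around its starting point around every multiple of $J+d$. Each period
then takes at most $J+t+1$ steps, and reads at least $J-3t-1$ new cells whose
contents are irrelevant. The normalized entropy is at least
$(J-3t-1)/(J+t+1)$. This is at least $\epsilon$ for some
$J=O(t/(1-\epsilon))$, so the machine has polynomial size.
\end{proof}

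With Proposition \ref{prop:exact}, this shows that deciding $S(M)\ge\alpha$,
without any promise, is NP-complete for every rational $\alpha\in(0,1)$. For
deterministic algorithms we obtain the following.

\begin{corollary}
Let $f$ be $S$ or $h$. For any fixed $0<\epsilon<1/2$, the number $f(M)$ can
be computed within $\pm\epsilon$ in polynomial time if and only if
$\mathrm P=\mathrm{NP}$. It can be computed within $\pm1/k$ in time
$2^{(q\sigma k)^{O(1)}}$ if and only if $\mathrm{EXP}=\mathrm{NEXP}$.
\end{corollary}

\begin{proof}
An approximation within $\pm\epsilon$ solves the gap problem for any gap
larger than $2\epsilon$, so (a) and (b) give one direction. Conversely, ask
whether some branch of the algorithm of Theorem \ref{thm:algo} outputs at
least a given rational. This question is in NP in the first case and in NEXP
in the second. It is enough to ask it for each point of a fine enough grid in
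$[0,1]$.
\end{proof}

We end with the rate of convergence.

\begin{theorem}\label{thm:rate}
Every machine with $q$ states and $\sigma$ letters satisfies, as $n\to\infty$,
\begin{align*}
0\le\frac{s_n}n-S(M)&\le(1+o(1))\frac{\log q}{\log n},\\
0\le\frac{\log|T_n|}n-H(M)&\le(1+o(1))\frac{\log q\,\log\sigma}{\log n},
\end{align*}
where the term $o(1)$ depends only on $q$ and $n$. Conversely, for every large
enough $q$ and every $\sigma\ge2$, there is a machine with $q$ states and
$\sigma$ letters such that $S(M)=H(M)=0$ and, for all large $n$,
\[
\frac{s_n}n\ge\frac{\log q-O(\log\log q)}{\log n},\qquad
\frac{\log|T_n|}n\ge\frac{(\log q-O(\log\log q))\log\sigma}{\log n}.
\]
\end{theorem}

\begin{proof}
For the upper bounds, apply Proposition \ref{prop:sandwich} with
$k=\lfloor(\log n-3\log\log n)/\log q\rfloor$. Then $D\le2n/\log^3n$, and
$\Delta=(1+o(1))\log q/\log n$.

For the lower bounds, fix a verifier $V$ that never accepts. Let $M$ be the
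union of the machines $M(V,b,\omega)$ for $b\le\omega\le2b$, over the same
alphabet and with disjoint sets of states. Its speed and entropy are zero. It
has at most $2^bb^{C}$ states, for an absolute constant $C$. We take
$b=\lfloor\log q-C\log\log q\rfloor$, and add sink states to get exactly $q$
states.

Let $n$ be large and $\lambda=(\log n)/(2b)$. Let $m$ be the largest power of
two with $mb\le\lambda$, and let $\omega=\lceil\lambda/m\rceil$, which lies in
$[b,2b]$. Consider the standard run of size $m$ of $M(V,b,\omega)$. Since
$R^{2m}=2^{2b\omega m}\ge n$, no $\ins{Test}$ occurs in its first $n$ steps. A
round crosses $mL$ cells in at most $\gamma mL$ steps, where
\[
\gamma=(2\omega+O(1))m\le2\lambda+O(m)\le(1+O(1/b))\frac{\log n}{b}.
\]
So the blocks crossed in $n$ steps contain at least $n/\gamma-mL$ cells, and
$mL=O(b\log n)$. By Proposition \ref{prop:machine}(iii), both $s_n/n$ and
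$\log|T_n|/(n\log\sigma)$ are at least $(b-O(1))/\log n$ for large $n$.
\end{proof}

\section*{Open Problems}

Our hard machines erase information. Positivity of the entropy is undecidable
even for reversible machines \cite{GOT}, and it is natural to ask whether the
lower bounds of Theorem \ref{thm:complexity} hold for them too. We also do not
know whether the term $\log\log q$ in Theorem \ref{thm:rate} is necessary. In
our construction it pays for the states that measure distances inside a block.

Finally, the speed can be compared exactly with a positive threshold in the
sense of Proposition \ref{prop:exact}, because a single loop attains it. Our
certificates for the entropy only approach its value. They do not tell whether
$h(M)\ge\alpha$ is decidable for a rational $\alpha\in(0,1)$.

\begin{thebibliography}{99}

\bibitem{BCN} V.~D. Blondel, J.~Cassaigne and C.~Nichitiu, \emph{On the
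presence of periodic configurations in Turing machines and in counter
machines}, Theoret. Comput. Sci. 289 (2002), 573--590.

\bibitem{COT} J.~Cassaigne, N.~Ollinger and R.~Torres-Avil\'es, \emph{A small
minimal aperiodic reversible Turing machine}, J. Comput. System Sci. 84
(2017), 288--301.

\bibitem{Cook} S.~A. Cook, \emph{A hierarchy for nondeterministic time
complexity}, J. Comput. System Sci. 7 (1973), 343--353.

\bibitem{DB} J.-C. Delvenne and V.~D. Blondel, \emph{Quasi-periodic
configurations and undecidable dynamics for tilings, infinite words and Turing
machines}, Theoret. Comput. Sci. 319 (2004), 127--143.

\bibitem{GOT} A.~Gajardo, N.~Ollinger and R.~Torres-Avil\'es, \emph{Some
undecidable problems about the trace-subshift associated to a Turing machine},
Discrete Math. Theor. Comput. Sci. 17:2 (2015), 267--284.

\bibitem{Gajser} D.~Gajser, \emph{Verifying whether one-tape Turing machines
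run in linear time}, J. Comput. System Sci. 107 (2020), 93--107.

\bibitem{GS} P.~Guillon and V.~Salo, \emph{Distortion in one-head machines and
cellular automata}, AUTOMATA 2017, Lecture Notes in Comput. Sci. 10248,
120--138.

\bibitem{Hartmanis} J.~Hartmanis, \emph{Computational complexity of one-tape
Turing machine computations}, J. ACM 15 (1968), 325--339.

\bibitem{Hennie} F.~C. Hennie, \emph{One-tape, off-line Turing machine
computations}, Information and Control 8 (1965), 553--578.

\bibitem{Hooper} P.~K. Hooper, \emph{The undecidability of the Turing machine
immortality problem}, J. Symbolic Logic 31 (1966), 219--234.

\bibitem{Jeandel} E.~Jeandel, \emph{Computability of the entropy of one-tape
Turing machines}, STACS 2014, LIPIcs 25, 421--432; arXiv:1302.1170.

\bibitem{Kurka} P.~K\r{u}rka, \emph{On topological dynamics of Turing
machines}, Theoret. Comput. Sci. 174 (1997), 203--216.

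\bibitem{Oprocha} P.~Oprocha, \emph{On entropy and Turing machine with moving
tape dynamical model}, Nonlinearity 19 (2006), 2475--2487.

\bibitem{Pighizzini} G.~Pighizzini, \emph{Nondeterministic one-tape off-line
Turing machines and their time complexity}, arXiv:0905.1271.

\bibitem{Trakh} B.~A. Trakhtenbrot, \emph{Turing computations with logarithmic
delay} (in Russian), Algebra i Logika 3 (1964), 33--48.

\end{thebibliography}

\end{document}
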